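\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Hypercontractivity on bounded symmetric domains]{Hypercontractive inequalities for Bergman spaces on bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the dilation $f(z)\mapsto f(rz)$ is a contraction from $A^p_\alpha$ to $A^q_\alpha$, $0<p<q<\infty$, exactly when $r^2\le p/q$. This holds on every irreducible bounded symmetric domain when $\alpha$ is large, on matrix balls of any size for all weights $\det(I-ZZ^*)^s$ with $s\ge0$, and on the disk for all standard weights. The last case completes the solution of Janson's problem. We also treat Hardy spaces of rectangular matrix balls.
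\end{abstract}
\maketitle

\section{Introduction}

Janson \cite{J} asked which spaces of analytic functions share the hypercontractive property of dilations found by Weissler \cite{W} for the Hardy spaces and by himself for the Fock spaces. We study this question on an irreducible bounded symmetric domain $\Omega\subset\mathbb C^d$ in its standard circled realization. Let $g$ be the genus of $\Omega$, let $h(z)=h(z,z)$ be its generic norm, and let $dA_\alpha=c_\alpha h^{\alpha-g}dz$, $\alpha>g-1$, be the usual probability measures. The inequality in question is
\begin{equation}\label{main}
\bigg(\int|f(rz)|^q\,d\mu(z)\bigg)^{\frac1q}\le\bigg(\int|f(z)|^p\,d\mu(z)\bigg)^{\frac1p},\qquad 0<p<q<\infty,
\end{equation}
for $f$ holomorphic in $\Omega$ and $\mu=A_\alpha$. The basic example is the ball $\Omega_{n,m}$ of complex $n\times m$ matrices of operator norm less than one. There $h=\det(I-ZZ^*)$ and $g=n+m$, and $\Omega_{1,1}$ is the disk. For $n\ge m$ we also consider the invariant probability measure $\sigma$ on the Shilov boundary $\{Z^*Z=I_m\}$, in which case the two sides of \eqref{main} are Hardy norms. If $\ell$ is linear, then $\|1+\epsilon\ell\|_p=1+\frac p4\epsilon^2\|\ell\|_2^2+O(\epsilon^3)$, so \eqref{main} forces $r^2\le p/q$.

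On the disk, Janson proved that this condition suffices for $\alpha=\frac32$. Bayart, Brevig, Haimi, Ortega-Cerd\`a and Perfekt \cite{BBHOP} did so whenever $2\alpha$ is an integer, by means of Beckner's theorem \cite{B}. Melentijevi\'c \cite{M} treated all $\alpha>1$ when $q\ge2$ or $f$ has no zeros, starting from Kulikov's embedding theorem \cite{K}. See \cite{WZ} for two different weights, \cite{BKKK} for other radial weights, and \cite{Ka} for the embedding theorem in the unit ball. These papers leave $q<2$ open on the disk. We know of no earlier result in higher rank, where the method of \cite{M} breaks down even for $q=2$ (Remark 1). Our result covers all exponents and all ranks.

\begin{theorem}\label{T1}
Let $0<p<q<\infty$ and $0\le r\le1$. Inequality \eqref{main} holds for all holomorphic $f$ if and only if $r^2\le p/q$, in each of the following cases:
\begin{itemize}
\item[(a)] $\Omega$ is arbitrary, $\mu=A_\alpha$ and $\alpha\ge\alpha_0$, where $\alpha_0$ depends only on $\Omega$;
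\item[(b)] $\Omega=\Omega_{n,m}$, $\mu=A_\alpha$ and $\alpha\ge n+m$;
\item[(c)] $\Omega$ is the disk, $\mu=A_\alpha$ and $\alpha>1$;
\item[(d)] $\Omega=\Omega_{n,m}$, $\mu=\sigma$ and $n\ge\max\{m+2,\frac54m\}$.
\end{itemize}
\end{theorem}

Case (b) includes the unweighted Bergman space of every matrix ball. Some restriction in higher rank is necessary, since the statement is false for the Hardy spaces of Lie balls of dimension at least five (Remark 2).

Write $\Ent(v)=\int v\log v\,d\mu-\int v\,d\mu\,\log\int v\,d\mu$. The proof also gives the infinitesimal form of \eqref{main}.

\begin{corollary}\label{C1}
In the cases (a)--(d), if $v>0$ is smooth and $\log v$ is plurisubharmonic near $\overline\Omega$, then
$$\Ent(v)\le\Re\int\sum_jz_j\frac{\partial v}{\partial z_j}\,d\mu .$$
\end{corollary}

\section{The method and the proof of the main result}

We deduce Theorem \ref{T1} from a sharp logarithmic Sobolev inequality for arbitrary functions, so the zeros of $f$ play no role. Passing from such an inequality to holomorphic hypercontractivity is an idea of Gross \cite{G}; see \cite{GKL} for logarithmically subharmonic functions. Our Dirichlet forms are given by Stein kernels, for which Poincar\'e inequalities were studied by Fathi \cite{F}. We use the integrated criterion of Bakry and \'Emery \cite{BE}. A pointwise curvature bound does not give the sharp constant. The main step is therefore a second integration by parts, which turns all first order terms into a quadratic form in $\nabla^2\phi$ and $\nabla\phi\otimes\nabla\phi$.

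Identify $\mathbb C^d$ with $\mathbb R^D$, $D=2d$. Repeated tensor indices are summed and subscripts on functions denote derivatives. Integrals are taken with respect to $\mu$, and \emph{smooth} means smooth near the support $S$ of $\mu$. By a \emph{kernel} for $\mu$ we mean a real symmetric matrix $\tau(x)$ whose entries are polynomials of degree at most two, which is nonnegative on $S$, commutes with multiplication by $\imath$, and satisfies
\begin{equation}\label{stein}
\int\tau^{ij}F_j=\kappa\int x^iF\qquad\text{for all smooth }F
\end{equation}
with a constant $\kappa>0$. Put
$$\Gamma(u,w)=\tau^{ij}u_iw_j,\qquad\Gamma(u)=\Gamma(u,u),\qquad Lu=\tau^{ij}u_{ij}-\kappa x^iu_i .$$
Then $\int wLu=-\int\Gamma(u,w)$. We also require that a real polynomial with $\Gamma(u)=0$ on $S$ be constant on $S$. This is clear if $S=\overline\Omega$ and $\tau>0$ in $\Omega$. We use two kernels.

\subsection*{The matrix kernel}
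In the cases (b)--(d) we may assume $n\ge m$, by transposition. Let $M=I_n-ZZ^*$. Write $A=(a,a')$, $B=(b,b')$, $C=(c,c')$, $E=(e,e')$ for pairs of a row and a column index. In the coordinates $z^A,\bar z^A$ let
$$\tau^{A\bar B}=\tau^{\bar BA}=M_{ab}\delta_{a'b'},\qquad\tau^{AB}=\tau^{\bar A\bar B}=0 .$$
Then \eqref{stein} reads
\begin{equation}\label{stein1}
\int\sum_eM_{ae}\bar\partial_{ec'}F=\kappa\int z_{ac'}F .
\end{equation}

For $A_\alpha$ this holds with $\kappa=\alpha-m$. Indeed, $\bar\partial_{ec'}M_{cb}=-z_{cc'}\delta_{be}$ gives
$$\sum_e\bar\partial_{ec'}(M_{ae}h^s)=-(n+s)z_{ac'}h^s,\qquad s=\alpha-n-m .$$
There is no boundary term when $s>2$, and the identity extends to $s>-1$ by analyticity in $s$.

For $\sigma$ it holds with $\kappa=n-m$. Let $(Z,W)$ be Haar distributed in $U(n)$, so that $M=WW^*$ has rank $\kappa$. The complex left invariant field $Y_{c'l}$ given by the matrix $-E_{c',m+l}$ maps $\bar z_{ec'}$ to $\bar w_{el}$, maps $w_{al}$ to $-z_{ac'}$, and kills all other entries and conjugate entries. So \eqref{stein1} is the identity $\sum_l\int Y_{c'l}(w_{al}F)=0$. If $\Gamma(u)=0$, then $u$ is killed by these fields and their conjugates. They generate $\mathfrak{sl}_n(\mathbb C)$, so $u$ is constant on $S$.

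\subsection*{The Jordan kernel}
In case (a) we use the following standard facts \cite{L}. The space $\mathbb C^d$ carries a triple product $\{x,y,z\}=(x\Box y)z$, which for matrices is $\frac12(xy^*z+zy^*x)$. Let $\langle\cdot,\cdot\rangle$ be the invariant real inner product in which minimal tripotents have length one. Then $(x\Box y)^*=y\Box x$, and $\sum f_A\Box f_A=\frac g2I$ for a complex orthonormal basis $(f_A)$.

Each $x\in\Omega$ is a sum $\sum_{a=1}^\varrho t_ae_a$, where $\varrho$ is the rank, the $e_a$ are orthogonal minimal tripotents and $0\le t_a<1$. With $\beta_a=1-t_a^2$ and $\beta_0=1$ we have
$$h=\prod_a\beta_a,\qquad\nabla\log h=-2N,\qquad N=\sum_a\frac{t_a}{\beta_a}e_a .$$
The Peirce spaces $V_{ab}=V_{ba}$, $0\le a,b\le\varrho$, form an orthogonal decomposition. They satisfy $\{e_a,V_{ab},V_{bc}\}\subset V_{ac}$, and all other products of $e_a$ with two Peirce spaces vanish. The operator
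$$\tau=I-x\Box x$$
equals $\frac12(\beta_a+\beta_b)$ on $V_{ab}$. Hence $\tau N=x$. Also $\partial_j\tau^{ij}=-gx^i$, so
\begin{equation}\label{steinJ}
\partial_j(\tau^{ij}h^s)=-\kappa x^ih^s,\qquad s=\alpha-g,\quad\kappa=2s+g .
\end{equation}
Thus $\tau$ is a kernel for $A_\alpha$ when $s>2$.

\begin{theorem}\label{T2}
With these kernels, in the cases (a)--(d) every smooth $v>0$ satisfies
\begin{equation}\label{lsi}
\Ent(v)\le\frac1{2\kappa}\int\frac{\Gamma(v)}v .
\end{equation}
\end{theorem}

The constant is optimal, because $L\ell=-\kappa\ell$ for linear $\ell$. In case (d), $L$ is the horizontal Laplacian of the Stiefel fibration (see \cite{BDW}). For $m=1$, that is, on the CR sphere, \eqref{lsi} follows from the work of Frank and Lieb \cite{FL}.

For smooth $v=e^\phi$ define
$$\Gamma_2(\phi)=\tfrac12L\Gamma(\phi)-\Gamma(\phi,L\phi),\qquad\mathcal R(v)=\int v\big(\Gamma_2(\phi)-\kappa\Gamma(\phi)\big),$$
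and put $T^{l,ij}=\tau^{lk}\partial_k\tau^{ij}$.

\begin{lemma}\label{L1}
For every kernel,
\begin{equation}\label{boch}
\mathcal R(v)=\int v\Big[\tau^{ij}\tau^{kl}\phi_{ik}\phi_{jl}+T^{l,ij}\big(\phi_i\phi_{jl}-\phi_l\phi_{ij}-\tfrac12\phi_i\phi_j\phi_l\big)\Big].
\end{equation}
If $\mathcal R(v)\ge0$ for all smooth $v>0$, then \eqref{lsi} holds.
\end{lemma}

\begin{proof}
The product rule and $\partial_kL\phi=L\phi_k+(\partial_k\tau^{ij})\phi_{ij}-\kappa\phi_k$ give
$$\Gamma_2(\phi)-\kappa\Gamma(\phi)=\tau^{ij}\tau^{kl}\phi_{ik}\phi_{jl}+T^{l,ij}(2\phi_i\phi_{jl}-\phi_l\phi_{ij})+\tfrac12(L\tau^{ij})\phi_i\phi_j .$$
Since $\int(L\tau^{ij})v\phi_i\phi_j=-\int T^{l,ij}\partial_l(v\phi_i\phi_j)$, we obtain \eqref{boch}.

By $C^1$ approximation it suffices to prove \eqref{lsi} for a polynomial $v$ with $\min_Sv=c>0$. The operator $L$ does not raise degrees, so $v_t=e^{tL}v$ is defined in a finite dimensional space of polynomials. Take a smooth convex $\Phi$ that vanishes on $[c,\infty)$ and is positive elsewhere. Then
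$$\frac d{dt}\int\Phi(v_t)=-\int\Phi''(v_t)\Gamma(v_t)\le0,$$
so $v_t\ge c$ on $S$. On the restrictions of polynomials to $S$, the operator $L$ is symmetric and nonpositive, and it kills only constants. Hence $v_t\to\int v$ uniformly on $S$.

Let $I(t)=\int\Gamma(v_t)/v_t$. Differentiation gives $\frac d{dt}\Ent(v_t)=-I(t)$ and
$$I'(t)=-2\int v_t\Gamma_2(\log v_t)\le-2\kappa I(t).$$
Therefore $\Ent(v)=\int_0^\infty I(t)\,dt\le I(0)/(2\kappa)$.
\end{proof}

\subsection*{Matrix balls}

\begin{lemma}\label{L2}
For the matrix kernel, suppose that $\kappa>1$, $\kappa\ge m/4$ and $\rank M\le\kappa$ on $S$. Then $\mathcal R(v)\ge0$ for all smooth $v>0$.
\end{lemma}

\begin{proof}
In complex coordinates \eqref{boch} becomes
\begin{equation}\label{bochC}
\tfrac12\mathcal R(v)=\int v\Big[\tau^{A\bar B}\tau^{C\bar E}(\phi_{AC}\phi_{\bar B\bar E}+\phi_{A\bar E}\phi_{C\bar B})+\Re\,T^{C,A\bar B}J_{CA\bar B}\Big],
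\end{equation}
where $T^{C,A\bar B}=-z_{ac'}M_{cb}\delta_{a'b'}$ and
$$J_{CA\bar B}=\phi_{AC}\phi_{\bar B}+\phi_A\phi_{C\bar B}-2\phi_C\phi_{A\bar B}-\phi_A\phi_C\phi_{\bar B}.$$
Apply \eqref{stein1} to $M_{cb}F$:
\begin{equation}\label{stein2}
\int\sum_eM_{ae}M_{cb}\,\bar\partial_{ec'}F=\int(\kappa z_{ac'}M_{cb}+z_{cc'}M_{ab})F .
\end{equation}
Multiply this by $\kappa$ and subtract the same identity with the row indices $a$ and $c$ exchanged. The result is
$$\int T^{C,A\bar B}F=-\int G^{A\bar BC\bar E}F_{\bar E},\qquad G^{A\bar BC\bar E}=\frac{\kappa M_{ae}M_{cb}-M_{ab}M_{ce}}{\kappa^2-1}\,\delta_{a'b'}\delta_{c'e'} .$$
We use this with $F=vJ_{CA\bar B}$. We have
\begin{align*}
v^{-1}\partial_{\bar E}(vJ_{CA\bar B})={}&\big(\phi_{AC\bar E}\phi_{\bar B}+\phi_A\phi_{C\bar B\bar E}-2\phi_C\phi_{A\bar B\bar E}\big)\\
&+\big(\phi_{AC}\phi_{\bar B}\phi_{\bar E}-\phi_A\phi_C\phi_{\bar B\bar E}\big)+\big(\phi_A\phi_{\bar E}\phi_{C\bar B}-\phi_C\phi_{\bar B}\phi_{A\bar E}\big)\\
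&+\phi_{AC}\phi_{\bar B\bar E}+\phi_{A\bar E}\phi_{C\bar B}-2\phi_{A\bar B}\phi_{C\bar E}\\
&-\phi_A\phi_{\bar B}\phi_{C\bar E}-2\phi_{A\bar B}\phi_C\phi_{\bar E}-\phi_A\phi_{\bar B}\phi_C\phi_{\bar E}.
\end{align*}
The tensor $G$ satisfies $G^{A\bar BC\bar E}=G^{C\bar EA\bar B}$ and $\overline{G^{A\bar BC\bar E}}=G^{B\bar AE\bar C}$. Hence each of the three brackets, contracted with $G$, has real part zero. In particular the third derivatives disappear.

At a point of $S$ write $M=WW^*$, where $W$ has $\nu=\rank M$ columns; if $\nu=0$ all remaining terms vanish. Put
\begin{gather*}
\xi_{ja'}=\sum_aw_{aj}\phi_A,\qquad P_{ja',lc'}=\sum_{a,c}w_{aj}w_{cl}\phi_{AC},\\
H_{ja',lb'}=\sum_{a,b}w_{aj}\bar w_{bl}\phi_{A\bar B}.
\end{gather*}
Then $H$ and $Q=\xi\xi^*$ are Hermitian matrices on $\mathbb C^\nu\otimes\mathbb C^m$. Let $H_1$ and $H_2$ be the partial traces of $H$, of sizes $\nu$ and $m$. Let $\widetilde P_{ja',lc'}=P_{la',jc'}$, and define
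$$[H,H']=\kappa\tr(H_1H_1')-\tr H\,\tr H' .$$
With Hilbert--Schmidt norms, we have shown that
\begin{multline}\label{sos}
\frac{\kappa^2-1}2\,\mathcal R(v)=\int v\Big(\kappa^2|P|^2-\kappa\Re\langle P,\widetilde P\rangle+\kappa^2|H|^2-\kappa|H_2|^2\\
+2[H,H]+3[H,Q]+[Q,Q]\Big).
\end{multline}
The first two terms have a nonnegative sum because $\kappa>1$. Since $\nu\le\kappa$, the form $[\cdot,\cdot]$ is nonnegative, so
$$2[H,H]+3[H,Q]+[Q,Q]=[Q+\tfrac32H,Q+\tfrac32H]-\tfrac14[H,H]\ge-\tfrac14[H,H].$$
Finally, write $H=H_0+X\otimes I_m+I_\nu\otimes Y+\gamma I$, where $X$ and $Y$ have trace zero and both partial traces of $H_0$ vanish. This decomposition is orthogonal, and
\begin{multline*}
\kappa^2|H|^2-\kappa|H_2|^2-\tfrac14[H,H]=\kappa^2|H_0|^2+\kappa m\big(\kappa-\tfrac m4\big)|X|^2\\
+\kappa\nu(\kappa-\nu)|Y|^2+\nu m(\kappa-\nu)\big(\kappa-\tfrac m4\big)\gamma^2\ge0 .\qedhere
\end{multline*}
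\end{proof}

\subsection*{Small weights on the disk}
Here we replace the flow by Rothaus's minimization argument \cite{R}. The test function is weighted by a power of the solution, a device familiar from \cite{BV}.

\begin{lemma}\label{L3}
Inequality \eqref{lsi} holds on the disk when $0<\kappa=\alpha-1\le1$.
\end{lemma}

\begin{proof}
We first show that every smooth $v=e^\phi$ satisfies
\begin{equation}\label{disk}
\int\frac{(Lv)^2}v\ge\kappa\int v\Gamma(\phi)=-\kappa\int Lv\,\log v .
\end{equation}
The difference of the two sides is $\mathcal R(v)+\frac12\int Lv\,\Gamma(\phi)$. Now $M=1-|z|^2$, and \eqref{stein2} says $(\kappa+1)\int zMF=\int M^2F_{\bar z}$. So the computation of Lemma \ref{L2} is valid for all $\kappa>0$, with $G=M^2/(\kappa+1)$. Writing $\eta=\phi_{z\bar z}$ and $\rho=|\phi_z|^2$, it gives
$$\mathcal R(v)=\frac2{\kappa+1}\int vM^2\big(\kappa|\phi_{zz}|^2+(\kappa+2)\eta^2+3\eta\rho+\rho^2\big).$$
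The same integration by parts gives
\begin{align*}
\frac12\int Lv\,\Gamma(\phi)&=-2\Re\int v\big(M^2(\eta\rho+\phi_z^2\phi_{\bar z\bar z})-zM\phi_z\rho\big)\\
&=\frac2{\kappa+1}\int vM^2\big(\rho^2+(1-\kappa)\eta\rho-\kappa\Re\,\phi_z^2\phi_{\bar z\bar z}\big).
\end{align*}
The sum of the last brackets in these two formulas is
$$\kappa|\phi_{zz}-\tfrac12\phi_z^2|^2+\kappa(\eta-\tfrac12\rho)^2+2(\eta+\rho)^2-\tfrac\kappa2\rho^2 .$$
It is nonnegative because $\rho^2\le\frac89\big((\eta+\rho)^2+(\eta-\frac12\rho)^2\big)$. This proves \eqref{disk}.

Let $\mathcal P_k$ denote the real polynomials of degree at most $k$. Since $L(z^i\bar z^j)=-(2ij+\kappa(i+j))z^i\bar z^j$ plus lower terms, $-L\ge\kappa k$ on $\mathcal P_k\ominus\mathcal P_{k-1}$. Let $L$ also denote its self-adjoint closure, with quadratic form $\mathcal E(w)=-\int wLw$ and form domain $\mathcal H$. The proof of Lemma \ref{L1} shows that $e^{tL}$ preserves positivity. Hence $\mathcal E(|w|)\le\mathcal E(w)$.

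The density of $\mu$ is bounded below. So Markov's inequality $\|\nabla u\|_\infty\le k^2\|u\|_\infty$ gives $\|u\|_\infty\le Ck^2\|u\|_2$ on $\mathcal P_k$, $k\ge1$. By interpolation, the part of $w\in\mathcal H$ with degrees in $[2^j,2^{j+1})$ has $L^{5/2}$ norm at most $C2^{2j/5}2^{-j/2}\mathcal E(w)^{1/2}$. Thus $\mathcal H$ embeds compactly in $L^{5/2}$.

Fix $0<\lambda<\kappa$ and minimize $\frac2\lambda\mathcal E(w)-\int w^2\log w^2$ over $w\in\mathcal H$ with $\|w\|_2=1$. By Jensen's inequality, $\int w^2\log w^2\le4\log\int|w|^{5/2}$. So minimizing sequences are bounded in $\mathcal H$, and there is a minimizer $w\ge0$. By the Euler--Lagrange equation, a positive multiple $u$ of $w$ satisfies
$$-Lu=\lambda u\log u\in L^2 .$$

For $t>0$ the orthogonal expansion of $e^{tL}u\ge0$ converges uniformly. So, for $0<\delta<1$, the function $u+\delta$ is a limit in the graph norm of $L$ of polynomials that are at least $\delta/2$. Applying \eqref{disk} to them, we get
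$$\lambda^2\int\frac{u^2\log^2u}{u+\delta}\ge\kappa\lambda\int u\log u\,\log(u+\delta).$$
As $\delta\to0$, both integrals tend to $\int u\log^2u$ by dominated convergence. Since $\lambda<\kappa$, it follows that $u\log u=0$. Hence $Lu=0$, so $w=1$ and the minimum is zero. Letting $\lambda\to\kappa$ and putting $v=w^2$ gives \eqref{lsi}.
\end{proof}

\subsection*{General domains}
For the Jordan kernel we do not use an explicit tensor like $G$. We construct a substitute with estimates. From now on $c,C>0$ are constants depending only on $\Omega$.

Put $|\xi|_\tau^2=\langle\tau\xi,\xi\rangle$. For a tensor $F$ with upper indices, let $\|F\|$ be the maximum of $|F(\xi_1,\xi_2,\dots)|$ over $|\xi_i|_\tau\le1$. Homogeneous polynomials in $\xi$ are identified with symmetric tensors. Let
$$\beta=\min_a\beta_a,\qquad\Lambda=\langle x,N\rangle=\sum_a\frac{t_a^2}{\beta_a}.$$
Then $\tau\ge\beta I$, $\|x\|=|N|_\tau=\sqrt\Lambda$, and $\Lambda\ge\max\{|x|^2,|x|^2/(\varrho\beta)\}$. We have
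$$T(\eta;\xi,\zeta)=-\langle\{x,\tau\eta,\xi\},\zeta\rangle-\langle\{x,\tau\eta,\zeta\},\xi\rangle .$$
In the first term, $t_ae_a$ contributes only through components $\eta\in V_{ab}$, $\xi\in V_{bc}$, $\zeta\in V_{ac}$. For $\tau$-unit vectors such a contribution is at most
$$Ct_a\bigg(\frac{\beta_a+\beta_b}{(\beta_b+\beta_c)(\beta_a+\beta_c)}\bigg)^{1/2}\le\frac{Ct_a}{\sqrt\beta}.$$
The second term is of the same form. Therefore
\begin{equation}\label{Tbound}
\|T\|\le C\sqrt\Lambda .
\end{equation}

\begin{lemma}\label{L4}
Let $s$ be large enough, depending only on $\Omega$. Let $F^{ijl}$ be a tensor field on $\Omega$, odd in $x$, with $\|F\|\le\sqrt\Lambda$. Suppose that $Fh^s$, extended by zero, is $C^1$. Then there is a tensor field $X$ on $\Omega$ with $\|X\|\le C/s$ and
$$\partial_k(X^{ijlk}h^s)=-F^{ijl}h^s$$
in the sense of distributions on $\mathbb R^D$. If moreover $\partial_l(F^{ijl}h^s)=0$, then $X$ can be chosen antisymmetric in $l,k$.
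\end{lemma}

\begin{proof}
We suppress $i,j$ and put $\Phi=Fh^s$. For $x\ne0$ let $\Phi_\gamma(x)=\int_1^\infty\Phi(tx)t^\gamma dt$, so that $x\cdot\nabla\Phi_\gamma=-\Phi-(\gamma+1)\Phi_\gamma$. In the first and the second case, respectively, set
$$Y^{lk}=x^k\Phi^l_{D-1},\qquad Y^{lk}=x^k\Phi^l_{D-2}-x^l\Phi^k_{D-2}.$$
In both cases $\partial_kY^{lk}=-\Phi^l$ away from the origin.

If $t\ge1$ and $tx\in\Omega$, then
$$\tau(tx)\le\tau(x),\qquad\Lambda(tx)\le t^2\Lambda(x)\frac{h(x)}{h(tx)},\qquad\frac{h(tx)}{h(x)}\le e^{-(t^2-1)\Lambda(x)} .$$
For $|x|\ge s^{-1/2}$ we have $s\Lambda\ge1$. With all norms taken at $x$, it follows that
$$\|Y\|\le2\Lambda h^s\int_1^\infty t^De^{-(s-1/2)(t^2-1)\Lambda}\,dt\le\frac Cs\,h^s .$$

It remains to repair $Y$ near the origin. Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Put $Y'=(1-\chi(\sqrt s\,x))Y$. Then $\Phi'^{\,l}=\Phi^l+\partial_kY'^{\,lk}$ is supported in the ball $|x|\le2s^{-1/2}$ and is bounded by $Cs^{-1/2}$. In the first case it has integral zero, because $\Phi$ is odd. In the second case it is divergence free.

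We now use Bogovski\u\i's operator for differential forms \cite{CM}. It preserves supports in a ball and has a kernel of size $O(|x-y|^{1-D})$. Consequently, a bounded function of integral zero supported in a ball of radius $R$ is the divergence of a vector field supported in that ball, whose supremum is at most $CR$ times that of the function. In the same way, a bounded divergence free vector field is the divergence of an antisymmetric tensor.

So $\Phi'^{\,l}=-\partial_kY''^{\,lk}$ with $|Y''|\le C/s$ and $Y''$ supported in $|x|\le2s^{-1/2}$. On this ball $h^s\ge c$ and $\tau\ge\frac12I$. Hence $X=(Y'+Y'')h^{-s}$ has the required properties.
\end{proof}

\begin{lemma}\label{L5}
For the Jordan kernel and all large $s$, we have $\mathcal R(v)\ge0$ for all smooth $v>0$.
\end{lemma}

\begin{proof}
Put $|H|^2=\tau^{ij}\tau^{kl}\phi_{ik}\phi_{jl}$. By \eqref{boch},
$$\mathcal R(v)=\int v\big(|H|^2+U^{ilj}\phi_i\phi_{lj}+\mathcal C(x,\nabla\phi)\big),$$
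where
$$U^{ilj}=T^{l,ij}-T^{i,lj},\qquad\mathcal C(x,\xi)=\langle\{x,\tau\xi,\xi\},\xi\rangle=\langle x,\{\tau\xi,\xi,\xi\}\rangle .$$

\emph{The term with $U$.} By \eqref{steinJ}, $T^{l,ij}h^s=\partial_k(\tau^{lk}\tau^{ij}h^s)+\kappa x^l\tau^{ij}h^s$. Therefore
$$\partial_j(T^{l,ij}h^s)=\partial_j\partial_k(\tau^{lk}\tau^{ij}h^s)+\kappa\tau^{il}h^s-\kappa^2x^ix^lh^s .$$
This is symmetric in $i,l$, so $\partial_j(U^{ilj}h^s)=0$. By \eqref{Tbound}, Lemma \ref{L4} applies to a constant multiple of $U$ and gives a tensor $X^{iljk}$ antisymmetric in $j,k$. The antisymmetry removes the third derivatives of $\phi$, and so
\begin{equation}\label{Uterm}
\begin{split}
\int vU^{ilj}\phi_i\phi_{lj}&=\int vX^{iljk}(\phi_k\phi_i+\phi_{ik})\phi_{lj}\\
&\ge-\frac Cs\int v\big(|H|^2+|H|\,|\nabla\phi|_\tau^2\big).
\end{split}
\end{equation}

\emph{The cubic term.} We construct a vector field $\mathcal W(x,\xi)$, cubic in $\xi$, even in $x$ and independent of $s$, such that
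\begin{equation}\label{Wprop}
\langle\mathcal W,N\rangle=\mathcal C,\quad\langle\mathcal W,\xi\rangle\ge c|\xi|_\tau^4,\quad\|\mathcal W\|\le C,\quad\|\dv_x\mathcal W\|\le C\sqrt\Lambda .
\end{equation}
Let $\mathcal W=\chi(x/\delta)\mathcal W_1+(1-\chi(x/\delta))\mathcal W_2$, where
$$\mathcal W_1=\tau\{\tau\xi,\xi,\xi\},\qquad\mathcal W_2=\frac{\mathcal C}\Lambda\,x+K|\xi|_\tau^2\Big(\tau\xi-\frac{\langle x,\xi\rangle}\Lambda\,x\Big).$$
The constants $\delta$ and $K$ are fixed below. Both fields have the first property in \eqref{Wprop}, because $\tau N=x$. The third property follows from \eqref{Tbound}.

We check the second property. At $x=0$ we have $\langle\mathcal W_1,\xi\rangle=\langle\{\xi,\xi,\xi\},\xi\rangle\ge|\xi|^4/\varrho$. So $\mathcal W_1$ has this property for $|x|\le2\delta$ if $\delta$ is small. For $\mathcal W_2$, let $|\xi|_\tau=1$ and write $\xi=\theta N/\sqrt\Lambda+\xi'$, with $\xi'$ $\tau$-orthogonal to $N$. Put $y=|\xi'|_\tau$, so that $\theta=\langle x,\xi\rangle/\sqrt\Lambda$ and $\theta^2+y^2=1$. Since $\mathcal C(x,N)=\sum t_a^4/\beta_a^2\ge\Lambda^2/\varrho$, inequality \eqref{Tbound} gives
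$$\langle\mathcal W_2,\xi\rangle=\frac{\theta\,\mathcal C(x,\xi)}{\sqrt\Lambda}+Ky^2\ge\frac{\theta^4}\varrho-Cy+Ky^2\ge\frac1{2\varrho}$$
if $K$ is large.

We check the last property. For $|x|\le2\delta$, the divergence is smooth and odd in $x$, hence $O(|x|)$. For $|x|\ge2\delta$, put $\Psi=\mathcal C-K|\xi|_\tau^2\langle x,\xi\rangle$. Then
$$\dv_x\mathcal W=-2K\mathcal C-Kg|\xi|_\tau^2\langle x,\xi\rangle+\frac{D\Psi+x\cdot\nabla_x\Psi}\Lambda-\frac{\Psi\,x\cdot\nabla\Lambda}{\Lambda^2}.$$
In this region $1/\beta\le C\Lambda$. So $x\cdot\nabla\Lambda\le2\Lambda/\beta\le C\Lambda^2$. Also $\|\Psi\|\le C\sqrt\Lambda$, and $\|x\cdot\nabla_x\Psi\|\le C\beta^{-3/2}\le C\Lambda^{3/2}$ because $\Psi$ is a polynomial. This proves \eqref{Wprop}.

The derivatives of $\mathcal W$ grow at most like powers of $1/h$. So for large $s$ the fields $\mathcal Wh^s$ and $(\dv_x\mathcal W)h^s$, extended by zero, are $C^1$. By \eqref{Wprop},
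$$\dv_x(\mathcal Wh^s)=(\dv_x\mathcal W-2s\,\mathcal C)h^s .$$
Lemma \ref{L4}, applied to a multiple of $\dv_x\mathcal W$, gives $X'$ with $\|X'\|\le C/s$ and $\dv_x((\mathcal W+X')h^s)=-2s\,\mathcal Ch^s$. Hence
\begin{align*}
\int v\,\mathcal C(x,\nabla\phi)&=\frac1{2s}\int(\mathcal W+X')^{ijlk}\,\partial_k(v\phi_i\phi_j\phi_l)\\
&\ge\frac1{2s}\int v\Big(\big(c-\tfrac Cs\big)|\nabla\phi|_\tau^4-C|H|\,|\nabla\phi|_\tau^2\Big).
\end{align*}
Together with \eqref{Uterm} this gives, for large $s$,
$$\mathcal R(v)\ge\int v\Big(\frac12|H|^2-\frac Cs|H|\,|\nabla\phi|_\tau^2+\frac c{4s}|\nabla\phi|_\tau^4\Big).$$
The integrand is nonnegative once $s\ge2C^2/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Case (a) follows from Lemmas \ref{L1} and \ref{L5}. Lemmas \ref{L1} and \ref{L2} apply in three situations:
\begin{itemize}
\item in case (b) with $n\ge2$, where $\kappa\ge n\ge m$;
\item in case (d), where $\rank M=\kappa=n-m\ge\max\{2,m/4\}$;
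\item on the disk when $\alpha>2$.
\end{itemize}
Lemma \ref{L3} covers the disk when $1<\alpha\le2$.
\end{proof}

We can now prove Corollary \ref{C1} and the main result.

\begin{proof}[Proof of Corollary \ref{C1} and Theorem \ref{T1}]
Let $\phi=\log v$ be plurisubharmonic. Since $\tau$ is nonnegative and commutes with $\imath$, we have $\tau^{ij}\phi_{ij}\ge0$ on $S$. Therefore
$$\int\frac{\Gamma(v)}v=-\int vL\phi\le\kappa\int x\cdot\nabla v .$$
Now \eqref{lsi} gives $\Ent(v)\le\frac12\int x\cdot\nabla v$, which is Corollary \ref{C1}.

Let $f$ be holomorphic near $\overline\Omega$, and let $\delta>0$. Put $q(t)=pe^{2t}$ and $v_t(x)=(|f(e^{-t}x)|^2+\delta)^{q(t)/2}$. Then $\log v_t$ is plurisubharmonic and $\partial_tv_t=2v_t\log v_t-x\cdot\nabla v_t$. Hence
$$\frac d{dt}\Big(\frac1{q(t)}\log\int v_t\Big)=\frac{2\Ent(v_t)-\int x\cdot\nabla v_t}{q(t)\int v_t}\le0 .$$
Integrating up to $e^{-2t}=p/q$ and letting $\delta\to0$, we obtain \eqref{main} with $r^2=p/q$.

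The measure $\mu$ is invariant under $x\mapsto e^{\imath\theta}x$. So by subharmonicity $\int|f(\rho x)|^p$ increases with $\rho$, for every $p>0$. This gives the smaller values of $r$. It also gives general $f$: apply the result to $f(\rho x)$ and let $\rho\to1$. Necessity was shown in the introduction.
\end{proof}

\textbf{Remark 1.} After Kulikov's embedding, the proof in \cite{M} uses the comparison $\int|f(rz)|^qdA_\alpha\le\int|f|^qdA_{\alpha/r^2}$. This is false for matrix balls of rank at least two. For $f=z_{11}z_{22}-z_{12}z_{21}$ we have $\int|f|^2dA_\alpha=2/(\alpha(\alpha-1))$ by \cite{FK}. With $q=2$ and $r^2=\frac12$, the comparison would say that $2\alpha-1\le2\alpha-2$.

\textbf{Remark 2.} The Shilov boundary of the Lie ball in $\mathbb C^d$ is $\{e^{\imath\theta}x:x\in S^{d-1}\}$. With respect to its invariant measure, $\Re z_1$ has variance $1/(2d)$ and fourth cumulant $k_4=\frac{3(d-4)}{8d^2(d+2)}$. For $f=e^{\epsilon z_1}$ and $r^2=p/q$ it follows that
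$$\log\|f(r\,\cdot)\|_q-\log\|f\|_p=\frac{k_4}{24}\,p^2(q-p)\,\epsilon^4+O(\epsilon^6).$$
So for $d\ge5$ the Hardy space version of \eqref{main} fails at $r^2=p/q$, for every pair $p<q$.

\textbf{Remark 3.} We have not computed $\alpha_0$ in case (a). Our proof does not cover the range $g-1<\alpha<g$ for matrix balls other than the disk, nor the Hardy space on the unitary group. We do not know whether \eqref{main} holds with $r^2=p/q$ for all $\alpha>g-1$ on every bounded symmetric domain.

\end{document}
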